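\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dvec}{\boldsymbol{d}}
\newcommand{\xvec}{\boldsymbol{x}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Gd}{\mathcal{G}_{\dvec}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title{Subgraph counts for sparse and dense random graphs\\ with specified degrees}
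\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an expansion, with relative error below any fixed power of $n$, for the expected number of copies of a graph $H$ in a uniformly random graph with degrees $d_1,\ldots,d_n$. The average degree $d$ can lie anywhere from a large constant to $n$ minus a large constant. If $H$ has bounded maximum degree, the degrees may differ from $d$ by a small constant multiple of $\min\{d,n-1-d\}$. Three terms of the expansion give a closed formula that extends the main theorem of Greenhill, Isaev and McKay. We also obtain a closed formula for regular spanning subgraphs that covers sparse, intermediate and dense graphs.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $\dvec=(d_1,\ldots,d_n)$ be the degree sequence of a simple graph on $[n]=\{1,\ldots,n\}$, and let $G\sim\Gd$ be chosen uniformly from all such graphs. For a graph $H$ on $[n]$, possibly with isolated vertices, write $N_{\dvec}(H)$ for the number of spanning subgraphs of $G$ isomorphic to $H$. Our subject is the expectation $\E N_{\dvec}(H)$ when $H$ is large.

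We identify a graph with its edge set and write $(x)_k$ for the falling factorial. Suppose that $H$ has $m\geq1$ edges, degrees $h_1,\ldots,h_n$ and maximum degree $\varDelta$. Define
\begin{equation}\label{params}
\begin{aligned}
 d&=\frac1n\sum_{j=1}^n d_j, & \lambda&=\frac d{n-1}, & D&=\min\{d,n-1-d\},\\
 \delta&=\max_j|d_j-d|,\quad & \rho_k&=\frac1n\sum_{j=1}^n\Bigl(\frac{d_j-d}{d}\Bigr)^k,\quad
 & \mu_k&=\frac1n\sum_{j=1}^n h_j^k .
\end{aligned}
\end{equation}
Greenhill, Isaev and McKay~\cite[Theorem~1.1]{GIM} found $\E N_{\dvec}(H)$ with relative error $O(n^{-1/2+\eta})$, for fixed $\eta\in(0,\frac12)$ and sufficiently small $0<\varepsilon\leq\eta/12$, provided that
\begin{equation}\label{old}
 D\geq\frac{n-1}{6\eta^2\log n},\qquad \varDelta,\delta\leq n^{1/2+\varepsilon},\qquad
 m\leq n^{1+2\varepsilon},\qquad \frac{\delta^3\mu_3}{\lambda^3n^2}\leq n^{-1/2+\eta}.
\end{equation}
We replace all of these conditions by
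\begin{equation}\label{assume}
 \max\{\varDelta,\delta\}\leq cD\qquad\text{and}\qquad \varDelta\delta\leq cd,
\end{equation}
where $c>0$ is a small absolute constant. Since $\varDelta^3\leq n\mu_3$, conditions \eqref{old} imply \eqref{assume} for large $n$.

Let $t(F)$ be the probability that a uniformly random relabelling of a graph $F$ is contained in $G$. Thus $\E N_{\dvec}(H)=n!\,t(H)/|\Aut(H)|$. If $t(F)>0$, define
\[
 \gamma(F)=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}\log t(F').
\]
By M\"obius inversion, $\log t(H)=\sum_{F\subseteq H}\gamma(F)$. Our main result says that only the subgraphs with few edges are needed.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following holds for every sufficiently small $c>0$. Suppose that $\dvec$ and $H$ satisfy \eqref{assume}, and let $s$ be an integer with $1\leq s\leq(\log n)^2$. Then $t(H)>0$ and
\[
 \E N_{\dvec}(H)=\frac{n!}{|\Aut(H)|}\exp\biggl(\,\sum_{F\subseteq H,\ |F|\leq s}\gamma(F)+K\biggr),
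\]
where
\[
 |K|\leq\calE_s:=C^{s+1}\,n\mu_{s+1}\biggl(\frac{\delta^{s+1}}{d^{s+1}}+\frac1{dD^{s-1}}\biggr)\leq n^2\,2^{-s}.
\]
\end{thm}

For any fixed $p>0$, some $s=O(\log n)$ therefore gives relative error $O(n^{-p})$ throughout the range \eqref{assume}. A bounded $s$ suffices if $\varDelta/D$ and $\varDelta\delta/d$ are at most a fixed negative power of $n$. The range includes $\delta=\Theta(D)$ when $\varDelta$ is bounded, and $m=\Theta(nD)$ when $\delta$ is bounded. The proof supplies a recursion for the coefficients (Remark~\ref{r:compute}), and the second condition in \eqref{assume} is needed, up to the value of $c$, for the terms to decay (Remark~\ref{r:sharp}).

The terms with $|F|\leq3$ can be written out. Put $\nu=(1-\lambda)/\lambda$ and
\[
 a=\frac{(n-1)\rho_2-\nu}{n-2},\quad b=\frac{2\nu-4(n-1)\rho_2}{(n-2)(n-3)},\quad
 k_i=\sum_{j=1}^n\binom{h_j}{i},\quad \ell=\sum_{jk\in H}(h_j-1)(h_k-1).
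\]

\begin{cor}\label{explicit}
If \eqref{assume} holds with $c$ sufficiently small, then
\[
 \E N_{\dvec}(H)=\frac{n!}{|\Aut(H)|}\,\lambda^m
 \exp\biggl(\varLambda_2+\varLambda_3+O\Bigl(n\mu_4\,\frac{\delta^4+D}{D^4}\Bigr)\biggr),
\]
where
\begin{align*}
 \varLambda_2&=k_2\log(1+a)+\Bigl(\binom m2-k_2\Bigr)\log(1+b),\\
 \varLambda_3&=\rho_3\Bigl(k_3-\frac{2mk_2}{n}+\frac{8m^3}{3n^2}\Bigr)
 +\frac{\rho_2}{n}\Bigl(3(\nu+1)k_3+2\ell-\frac{(2\nu+10)mk_2}{n}+\frac{8m^3}{n^2}\Bigr)\\
 &\qquad-\frac{\nu}{n^2}\Bigl((\nu+2)k_3+\ell-\frac{4mk_2}{n}-\frac{(2\nu-8)m^3}{3n^2}\Bigr).
\end{align*}
\end{cor}

Under \eqref{old} this error term is $O(n^{-1/2+\eta})$, because $n\mu_4\leq(n\mu_3)^{4/3}$ and $n\mu_4\leq2m\varDelta^3$. So Corollary~\ref{explicit} alone covers the whole range of \cite[Theorem~1.1]{GIM} with no loss of precision. For bounded $\varDelta$ it is an asymptotic formula whenever $D/n^{1/3}\to\infty$ and $\delta=o(Dn^{-1/4})$. If $D=\Theta(n)$ and $\delta=O(n^{1/2})$, it is an asymptotic formula for every $H$ with $\varDelta=o(n^{1/4})$.

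The probability that $H$ occurs in one \emph{fixed} location has been studied more widely. McKay estimated it for sparse~\cite{McKay85} and dense~\cite{McKay11} graphs, and Isaev and McKay~\cite{IM18} admitted dense graphs with widely varying degrees. The recent enumeration of graph factors by Isaev and McKay~\cite{IM25} has any polynomial precision when $D\geq n^\sigma$ for fixed $\sigma>0$, and allows more variation in the degrees than \eqref{assume} does. For regular $\dvec$ all locations are equally likely, so these results determine $\E N_{\dvec}(H)$ in their ranges. For irregular $\dvec$ they leave a sum of $n!$ terms that can differ by exponential factors. To our knowledge, \cite{GIM} is the best previous evaluation of that sum for general $H$.

\bigskip
Our second result compares $\Gd$ with the pairing model. Its error term is smaller than $\calE_2$ by a factor of order $\lambda$. Let $M=nd/2$.

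\begin{thm}\label{permanent}
If \eqref{assume} holds with $c$ sufficiently small, then
\[
 \E N_{\dvec}(H)=\frac{\per\bigl((d_i)_{h_j}\bigr)_{i,j\in[n]}}{|\Aut(H)|\;2^m(M)_m}
 \exp\biggl(\frac{\mu_2}2-\frac{\mu_1^2}4+O\Bigl(\frac{\mu_3\delta^3}{d^2}+\frac{\mu_3}D\Bigr)\biggr).
\]
\end{thm}

When $H$ is regular, the matrix has identical columns and the permanent is a product.

\begin{cor}\label{regular}
If, in addition, $H$ is $h$-regular, then
\[
 \E N_{\dvec}(H)=\frac{n!}{|\Aut(H)|}\,\frac{\prod_{i=1}^n(d_i)_h}{2^m(M)_m}
 \exp\biggl(\frac{h^2}4+O\Bigl(\frac{h^3\delta^3}{d^2}+\frac{h^3}D\Bigr)\biggr).
\]
\end{cor}

This gives the expected numbers of perfect matchings, Hamilton cycles and triangle factors asymptotically whenever $D\to\infty$ and $\delta=o(D^{2/3})$. Those conditions hold with high probability for the degrees of a binomial random graph with $np(1-p)/\log^3n\to\infty$. The dense case is in \cite[Corollary~1.3]{GIM}. The factor $\prod_j(d_j)_{h_j}/(2^m(M)_m)$ also appears in the switching estimates of McKay~\cite{McKay81}, Gao and Ohapkin~\cite{GO}, and Larkin, McKay and Tian~\cite{LMT}. For our degree sequences, those estimates are asymptotically exact when $\lambda m=o(1)$.

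Theorem~\ref{main}, Corollary~\ref{explicit} and Theorem~\ref{permanent} are proved in Sections~\ref{s:copies}, \ref{s:small} and~\ref{s:pairing}, respectively.

\subsection{Outline of the method}

We use no enumeration formula. Let $\Prob(\dvec,F)$ be the probability that $F\subseteq G$. As in~\cite{GIM}, we permute the degrees instead of the subgraph:
\begin{equation}\label{average}
 t(F)=\E\,\Prob(\dvec^{\X},F),\qquad \dvec^{\X}=(d_{X_1},\ldots,d_{X_n}),
\end{equation}
where $\X$ is a uniformly random permutation of $[n]$.

The probability $\Prob(\dvec,F)$ is a product of conditional edge probabilities. In Section~\ref{s:edges} we show that these satisfy a recursion which is a contraction. This idea is due to Liebenau and Wormald~\cite{LW}. Our recursion differs from theirs, and contracts for all $\lambda\leq\frac12$. Running it in a Banach algebra produces power series in the degrees and in the indicators of the edges of $F$, with control of all the coefficients.

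The average \eqref{average} is then taken in a Banach algebra too, using the result of Section~\ref{s:perm}. That result adapts the induction of Barvinok and Sober\'on~\cite{BS}, who treated complex weights on pairs, to interactions of all orders. Truncating the M\"obius expansion of a logarithm is an old device of statistical mechanics, related to Kirkwood's superposition approximation~\cite{Kirkwood}.

\section{Exponential sums over permutations}\label{s:perm}

By an \emph{algebra} we mean a commutative complex Banach algebra with $\norm1=1$. Logarithms of elements near $1$ are defined by the usual series.

Consider functions $f$ from the bijections $\sigma$ between two $n$-sets to an algebra. Each function comes with a decomposition $f=\sum_Vf_V$, where $V$ runs over the subsets of the domain of $\sigma$ and $f_V(\sigma)$ depends only on the restriction of $\sigma$ to $V$. Define
\[
 [f]=\sum_V2^{|V|}\max_\sigma\norm{f_V(\sigma)},\qquad
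 \alpha(f)=\max_j\sum_{V\ni j}2^{|V|}\max_\sigma\norm{f_V(\sigma)}.
\]
We decompose a product by assigning $f_Vg_{V'}$ to $V\cup V'$, so that $[fg]\leq[f][g]$.

\begin{thm}\label{gibbs}
If $\alpha(f)\leq\frac1{10}$, then $Z=\sum_\sigma e^{f(\sigma)}$ is invertible. Moreover, for every $g$, the element $\langle g\rangle_f=Z^{-1}\sum_\sigma g(\sigma)e^{f(\sigma)}$ satisfies $\norm{\langle g\rangle_f}\leq[g]$.
\end{thm}

\begin{proof}
Let $Z_{j\to a}$ be the part of $Z$ with $\sigma_j=a$, and similarly for more conditions. Fixing $\sigma_j=a$, and assigning $f_V$ to $V\setminus\{j\}$, gives an instance of size $n-1$ with no larger value of $\alpha$.

We show by induction on $n$ that $Z$ is invertible and
\begin{equation}\label{marginal}
 \norm{Z_{j\to a}/Z}\leq2/n\qquad\text{for all }j,a.
\end{equation}
If this is known for all sizes up to $n$, then fixing the values on a set $V$ one at a time shows that each of the $(n)_{|V|}$ resulting parts of $Z$, divided by $Z$, has norm at most $2^{|V|}/(n)_{|V|}$. The bound on $\langle g\rangle_f$ follows. Hence that bound may be used for smaller sizes in the induction.

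The cases $n\leq1$ are trivial. Let $n\geq2$, $j\ne k$ and $a\ne b$. Let $f^0$ and $f^1$ be obtained from $f$ by fixing $(\sigma_j,\sigma_k)$ to be $(a,b)$ and $(b,a)$, respectively. They are defined on the same set of bijections. Only sets $V$ meeting $\{j,k\}$ contribute to their difference, so $[f^1-f^0]\leq2\alpha(f)\leq\frac15$. For $0\leq z\leq1$, the function $f^z=(1-z)f^0+zf^1$ has $\alpha(f^z)\leq\frac1{10}$. Differentiating $\sum_\sigma e^{f^z(\sigma)}$ with respect to $z$, we obtain
\[
 \frac{Z_{j\to b,\,k\to a}}{Z_{j\to a,\,k\to b}}=\exp\int_0^1\langle f^1-f^0\rangle_{f^z}\,dz=1+u_k,
 \qquad\norm{u_k}\leq e^{1/5}-1<\tfrac14 .
\]
By \eqref{marginal} for size $n-1$,
\[
 \biggl\|\frac{Z_{j\to b}}{Z_{j\to a}}-1\biggr\|
 =\biggl\|\sum_{k\ne j}u_k\frac{Z_{j\to a,\,k\to b}}{Z_{j\to a}}\biggr\|\leq\frac12 .
\]
Summing over $b$ gives $Z=nZ_{j\to a}(1+u)$ with $\norm u\leq\frac12$, which completes the induction.
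\end{proof}

\section{Conditional edge probabilities}\label{s:edges}

Let $\theta>0$ be a sufficiently small absolute constant, and define
\[
 T=\theta^2D,\qquad L=\lceil(\log n)^4\rceil.
\]
The constant $c$ is chosen after $\theta$. Since $1\leq\varDelta\leq cD\leq cn$, we may assume that $\varDelta\leq T$, $2\delta\leq T$, $T\geq\theta^{-2}$, and that $n$ is large in terms of $\theta$. In this section the constants in $O(\,)$ do not depend on $\theta$, while $\tO(\,)$ hides a fixed power of $\log n$.

Throughout the section we suppose that $\lambda\leq\frac12$, so that $D=d$.

\subsection{Rough bounds}

Let $\xi_e$ be the indicator of $e\in G$, and let $\bar\xi_e=1-\xi_e$. A \emph{state} is a function $\omega$ from a set $\dom\omega$ of vertex pairs to $\{0,1\}$. Its \emph{size} is $|\dom\omega|$, and the other pairs are \emph{free}. We also write $\omega$ for the event that $\xi_e=\omega(e)$ for all $e\in\dom\omega$. If $u,a,b,v$ are distinct and $ua,ub,va,vb$ are free, then exchanging the edges $ua,vb$ for $ub,va$ is a bijection, within the event $\omega$, between
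\begin{equation}\label{switch}
 \{\xi_{ua}\bar\xi_{ub}\xi_{vb}\bar\xi_{va}=1\}\qquad\text{and}\qquad\{\xi_{ub}\bar\xi_{ua}\xi_{va}\bar\xi_{vb}=1\}.
\end{equation}

\begin{lemma}\label{rough}
Let $\omega$ be a state with positive probability, and let $ua$ be free.
\begin{itemize}\itemsep=0pt
\item[(a)] If $\dom\omega$ has maximum degree at most $2T$, then $\E[\xi_{ua}\mid\omega]=(1+O(\theta^2))\lambda$.
\item[(b)] If $T\leq2L$ and $\dom\omega$ has at most $2L$ pairs outside $H$, then $\E[\xi_{ua}\mid\omega]=\tO(1/n)$.
\end{itemize}
\end{lemma}

\begin{proof}
All probabilities are conditional on $\omega$. For (a), take $b\ne a$ with $ub$ free. Let $V$ be the set of $v\notin\{u,a,b\}$ with $va,vb$ free, so $|V|=n-O(T)$. Let $Y_a$ count the vertices of $V$ adjacent to $a$ but not $b$, define $Y_b$ symmetrically, and put $Y=Y_a+Y_b$. Note that $Y_a-Y_b=O(T)$.

We first show that $Y$ is rarely small. Fix $\xi_{ua}$ and $\xi_{ub}$, and let $N_k$ be the number of graphs with $Y=k$. Take such a graph with $k\leq d/5$. Let $V_1$ and $V_0$ be the sets of common neighbours and common non-neighbours of $a,b$ in $V$. Then
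\[
 |V_1|\geq d-k-O(T),\qquad |V_0|\geq n-d-k-O(T)\geq\tfrac25n-O(T).
\]
We count triples $(v,v',z)$ with $v\in V_1$, $v'\in V_0$, $v'z\in G$ and $vz\notin G$. Let $n_i(z)$ be the number of neighbours of $z$ in $V_i$, and put $S=\sum_zn_0(z)\geq(\frac25-O(\theta^2))nd$. Using $n_0(z)+n_1(z)\leq d+T$ and the Cauchy--Schwarz inequality, the number of triples is
\[
 \sum_zn_0(z)\bigl(|V_1|-n_1(z)\bigr)\geq S\Bigl(\frac Sn-k-O(T)\Bigr)\geq\bigl(\tfrac2{25}-O(\theta^2)\bigr)nd^2 .
\]
Only $O(ndT)$ of them have $z=v$ or have one of $vz,v'z$ not free. For each remaining triple, replacing $av,v'z$ by $av',vz$ gives a graph with $Y=k+2$. Each graph arises in at most $\frac14(k+2)^2(d+T)\leq(\frac1{100}+O(\theta^2))d^3$ ways. Therefore $N_k\leq\frac12N_{k+2}$ for $k\leq d/5$, and
\[
 \Prob(Y<d/10\mid\xi_{ua},\xi_{ub})\leq2^{-\lfloor d/20\rfloor}=O(\theta^2).
\]

The bijection \eqref{switch} preserves $Y$, so summing over $v\in V$ gives
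\[
 \E\Bigl[\xi_{ua}\bar\xi_{ub}\frac{Y_b}Y\,;\,Y\geq\frac d{10}\Bigr]
 =\E\Bigl[\xi_{ub}\bar\xi_{ua}\frac{Y_a}Y\,;\,Y\geq\frac d{10}\Bigr].
\]
On this event both $Y_a/Y$ and $Y_b/Y$ equal $\frac12+O(\theta^2)$. Hence $\E\xi_{ua}\bar\xi_{ub}=(1+O(\theta^2))\E\xi_{ub}\bar\xi_{ua}$, and so $\E\xi_{ua}=(1+O(\theta^2))\E\xi_{ub}$. Part (a) follows because $u$ lies in $n-O(T)$ free pairs, of which $d+O(T)$ are edges.

In (b), all degrees of $G$ and $\dom\omega$ are $\tO(1)$. A graph containing $ua$ has at least $nd-nT-4L\geq n$ ordered free edges $(v,b)$. For all but $\tO(1)$ of them we can remove $ua$ by \eqref{switch}. Each resulting graph arises in at most $(d+T)^2=\tO(1)$ ways, which proves (b).
\end{proof}

\subsection{A recursion}

For $e=jk\in H$, put $h(e)=\max\{h_j,h_k\}$ and $w_e=T/h(e)$. Put $w_{jk}=0$ in all other cases. Then
\[
 w_e\geq1\quad(e\in H),\qquad \sum_vw_{av}\leq T\quad(a\in[n]).
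\]
Fix $\iota\in\{0,1\}$, and let $x_v$ and $y_e$ be elements of an algebra with $\norm{x_v}\leq T$ and $\norm{y_e}\leq w_e$. Given a state $\omega$, let $\deg_\omega(a)$ count the pairs at $a$ to which $\omega$ assigns $1$. Define $\chi_{av}=1-y_{av}$ if $av$ is a free pair, and $\chi_{av}=0$ otherwise (including when $v=a$). Also define
\[
 r_a=d+x_a-\deg_\omega(a)-\iota\sum_vy_{av},\qquad r=\sum_a(r_a-x_a).
\]

An \emph{array} consists of elements $p_{ua}(\omega)$ and $q_{uab}(\omega)$ of the algebra. Their \emph{arguments} are $(u,a;\omega)$ and $(u,a,b;\omega)$, where the vertices are distinct and the pairs $ua$ and (if present) $ub$ are free. Write $\omega+e$ and $\omega-e$ for the extensions of $\omega$ that assign $1$ and $0$ to $e$. For an argument $(u,a,b;\omega)$, let
\[
 U=\{v\notin\{u,a,b\}: va,vb\notin H\cup\dom\omega\}.
\]
We map an array $(p,q)$ to a new array $(p^+,q^+)$ as follows. States that are not shown equal $\omega$, and a term with coefficient $\chi_e$ is omitted unless $e$ is a free pair.
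\begin{align*}
 J_{uab}&=p_{ua}\,\bigl(1-p_{ub}(\omega+ua)\bigr)\sum_{v\notin U\cup\{u\}}\chi_{bv}\,p_{bv}(\omega+ua-ub),\\
 Q_{uab}&=\sum_{v\in U}p_{va}\,p_{vb}(\omega+va)\,q_{uab}(\omega+va+vb)\\
 &\qquad+(r_b-r_a)\,p_{ua}\,p_{ub}(\omega+ua)+J_{uab}-J_{uba},\\
 \varXi_{ua}&=\frac1r\Bigl(\,\sum_{b\ne a}\chi_{ub}Q_{uab}+p_{ua}\sum_b(1-\chi_{ub})r_b\Bigr),\\
 p^+_{ua}&=\frac{r_ur_a}r+\varXi_{ua},\qquad
 q^+_{uab}=\frac{Q_{uab}+(d-r_b)p^+_{ua}-(d-r_a)p^+_{ub}}d .
\end{align*}
We only apply this to states of size at most $n$. Then $\norm{r-nd}\leq2nT$, so $r$ is invertible and $\norm{nd/r-1}=O(\theta^2)$.

Given $F\subseteq H$, call an argument \emph{proper} if $F$ avoids $\dom\omega$, $ua$ and (if present) $ub$, and the event $\omega\cap\{\xi_e=\iota\text{ for all }e\in F\}$ has positive probability. The \emph{true value} at a proper argument is the expectation of $\xi_{ua}$, or of $\xi_{ua}-\xi_{ub}$ respectively, conditional on this event.

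\begin{lemma}\label{fixed}
Take the algebra $\mathbb C$, with $x_v=d_v-d$ and $y_e=\mathbf 1_{e\in F}$. If $(p,q)$ takes the true values at all proper arguments with states of size at most $k+2$, then $(p^+,q^+)$ does so for states of size at most $k$.
\end{lemma}

\begin{proof}
Work at a proper argument and condition on its event. Every entry with an improper argument is multiplied by zero, either by a factor $\chi$ or by an earlier conditional probability. We have $\sum_v\chi_{bv}\xi_{bv}=r_b$ for each $b$, and $r=\sum_br_b$. Hence
\[
 \sum_{v\in U}\E[\xi_{ua}\bar\xi_{ub}\xi_{vb}\bar\xi_{va}]
 =r_b\bigl(p_{ua}-\E\xi_{ua}\xi_{ub}\bigr)-J_{uab}-\sum_{v\in U}\E[\xi_{ua}\bar\xi_{ub}\xi_{va}\xi_{vb}].
\]
By \eqref{switch} the left side is symmetric in $a$ and $b$. Subtracting the two versions of the right side gives $Q_{uab}=r_bp_{ua}-r_ap_{ub}$. Multiplying by $\chi_{ub}$ and summing over $b\ne a$ gives $r\varXi_{ua}=rp_{ua}-r_ur_a$. Thus $p^+_{ua}=p_{ua}$, and then $q^+_{uab}=p_{ua}-p_{ub}$.
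\end{proof}

We need a contraction estimate with weights. Call a positive vector $\phi\in\mathbb R^n$ \emph{admissible} if
\[
 \frac1n\sum_v\phi_v\leq\frac32\min_v\phi_v\qquad\text{and}\qquad\sum_vw_{av}\phi_v\leq2T\phi_a\quad(a\in[n]).
\]
The \emph{weight} of the argument $(u,a;\omega)$ is
\[
 \varPhi=\phi_u+\phi_a+\frac1T\sum_{vv'\in\dom\omega}(\phi_v+\phi_{v'}),
\]
and the weight of $(u,a,b;\omega)$ is larger by $\phi_b$. Two arrays are \emph{$(\beta,\phi)$-close up to size $k$} if, at all arguments with states of size at most $k$, both satisfy $\norm{p-\lambda}\leq\beta$ and $\norm q\leq\beta$, and their entries differ in norm by at most $\beta$ times the weight.

\begin{lemma}\label{contract}
Let $\phi$ be admissible, and let $\xvec,\xvec'$ satisfy $\norm{x_v},\norm{x'_v}\leq T$ and $\norm{x_v-x'_v}\leq T\phi_v$. Suppose that either
\[
 \text{\rm(a)}\ \ k\leq T,\ \ \beta=\theta\lambda,\qquad\text{or}\qquad
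 \text{\rm(b)}\ \ k,T\leq2L,\ \ \beta=n^{-9/10}.
\]
If two arrays are $(\beta,\phi)$-close up to size $k+2$, then their images, computed with $\xvec$ and $\xvec'$ respectively, are $(\beta,0.9\phi)$-close up to size $k$. In case {\rm(a)} we also have, up to size $k$,
\begin{equation}\label{Xi}
 \norm{\varXi_{ua}}\leq2\theta\lambda^2,\qquad\norm{\varXi_{ua}-\varXi'_{ua}}\leq2\theta\lambda^2\varPhi.
\end{equation}
In case {\rm(b)} the images are also $(\theta\lambda,\phi)$-close up to size $\min\{k,2\}$.
\end{lemma}

\begin{proof}
Write $\partial Y=\norm{Y-Y'}$ for the difference between the two versions of a quantity $Y$. We bound differences of products by changing one factor at a time. In each bound, $\varPhi$ is the weight of the argument under consideration. Note that $U$, $\chi$ and $r$ do not depend on $\xvec$, while $\norm{r_a-d}\leq2T+k$ and $\partial r_a\leq T\phi_a$.

Consider an argument $(u,a,b;\omega)$. A vertex outside $U$ is one of $u,a,b$, or is joined to $a$ or $b$ in $H\cup\dom\omega$. Since $\norm{\chi_{bv}}\leq1+w_{bv}$ and $w_e\geq1$ on $H$, admissibility gives
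\begin{equation}\label{sums1}
 \sum_v\phi_v=O(n\varPhi),\qquad\sum_{v\notin U}\norm{\chi_{bv}}=O(T+k),\qquad
 \sum_{v\notin U}\norm{\chi_{bv}}\phi_v=O(T\varPhi),
\end{equation}
and likewise with $a$ in place of $b$. In $J$ and $Q$, entries in a summand indexed by $v$ have weight $O(\varPhi+\phi_v)$, and the other entries have weight $O(\varPhi)$. The entries of $q$ in $Q$ have total weight at most
\begin{equation}\label{sums2}
 n\varPhi+\frac1T\sum_v(\phi_a+\phi_b+2\phi_v)=(1+O(\theta^2))\,n\varPhi.
\end{equation}
For an argument $(u,a;\omega)$ we have $\sum_b\phi_b\leq\frac34n\varPhi$, and so
\begin{equation}\label{sums3}
\begin{aligned}
 \sum_b\norm{1-\chi_{ub}}&=O(T+k),\quad&\sum_b\norm{1-\chi_{ub}}\phi_b&=O(T\varPhi),\\
 \sum_b\norm{\chi_{ub}}&\leq n+T,&\sum_b\norm{\chi_{ub}}(\varPhi+\phi_b)&\leq\bigl(\tfrac74+O(\theta^2)\bigr)n\varPhi.
\end{aligned}
\end{equation}
If the state has size at most $T$, then also
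\begin{equation}\label{leading}
 \norm{r_ur_a/r-\lambda}=O(\theta^2\lambda),\qquad\partial(r_ur_a/r)=O(\theta^2\lambda\varPhi).
\end{equation}

\noindent{\bf Case (a).} The sum over $U$ in $Q$ has norm at most $n(1+\theta)^2\theta\lambda^3$. By \eqref{sums2}, changing $q$ changes it by at most $(1+O(\theta))n\theta\lambda^3\varPhi$. Changing $p$ changes it by $O(n\theta^2\lambda^3\varPhi)$. By \eqref{sums1}, the other terms of $Q$ have norm $O(T\lambda^2)$ and difference $O(T\lambda^2\varPhi)$. Since $n\lambda=(1+O(1/n))d$, we obtain
\[
 \norm Q\leq(1+O(\theta))\theta\lambda^2d,\qquad\partial Q\leq(1+O(\theta))\theta\lambda^2d\,\varPhi.
\]
By \eqref{sums3}, the second term of $r\varXi$ has norm $O(\lambda Td)$ and difference $O(\lambda Td\,\varPhi)$. Therefore
\[
 \norm\varXi\leq(1+O(\theta))\theta\lambda^2,\qquad\partial\varXi\leq\bigl(\tfrac74+O(\theta)\bigr)\theta\lambda^2\varPhi,
\]
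which proves \eqref{Xi}. Now \eqref{leading} and $\lambda\leq\frac12$ give
\[
 \norm{p^+-\lambda}\leq\bigl(\tfrac12+O(\theta)\bigr)\beta,\qquad\partial p^+\leq\bigl(\tfrac78+O(\theta)\bigr)\beta\varPhi.
\]
The terms of $q^+$ other than $Q/d$ have norm $O(\theta^2\lambda)$ and difference $O(\theta^2\lambda\varPhi)$. Hence $\norm{q^+}\leq(\frac12+O(\theta))\beta$ and $\partial q^+\leq(\frac12+O(\theta))\beta\varPhi$, as required.

\medskip
\noindent{\bf Case (b).} Here $d,T,k=\tO(1)$ and every entry has norm $O(\beta)$. By \eqref{sums1}--\eqref{sums3}, both $Q$ and $\varXi$ have norm $\tO(n\beta^3+\beta^2+\beta/n)=\tO(n^{-17/10})$ and difference $\tO(n^{-17/10}\varPhi)$. Thus $p^+$ and $q^+$ have norm $\tO(1/n)$ and difference $\tO(\varPhi/n)$. As $\lambda=\tO(1/n)$, the first claim follows. For states of size at most $2$, we use \eqref{leading} and $\lambda\geq1/n$ to see that $p^+-\lambda$ and $q^+$ have norm $O(\theta^2\lambda)$ and difference $O(\theta^2\lambda\varPhi)$. This proves the last claim.
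\end{proof}

\subsection{Approximation by power series}

From now on $y_e$ denotes the function $F\mapsto\mathbf 1_{e\in F}$ on the subsets of $H$. Every complex function $g$ on these subsets has a unique expansion
\[
 g=\sum_{F\subseteq H}\hat g(F)\prod_{e\in F}y_e,\qquad\hat g(F)=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}g(F').
\]
For $\varDelta\leq W\leq T$, let $\calB_W$ be the space of these functions with the pointwise product and the norm
\[
 \norm g_W=\sum_{F\subseteq H}|\hat g(F)|\prod_{e\in F}\frac W{h(e)}.
\]
It is an algebra because $y_e^2=y_e$ and $W/h(e)\geq1$. Let $\calA$ be the algebra of power series $g=\sum_{\boldsymbol i}g_{\boldsymbol i}\,x_1^{i_1}\cdots x_n^{i_n}$ with coefficients in $\calB_T$ and finite norm $\norm g=\sum_{\boldsymbol i}\norm{g_{\boldsymbol i}}_T\,T^{i_1+\cdots+i_n}$. Write $\norm g_{(j)}$ for the norm of the part of $g$ that involves $x_j$. Evaluation at $F\subseteq H$ and a point $\xvec$ with $\max_j|x_j|\leq T$ is a continuous homomorphism $g\mapsto g(F,\xvec)$.

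Regard $w=(w_{av})$ as a symmetric matrix and let $\boldsymbol e_j$ be the $j$-th unit vector. The vector
\[
 \phi^j=\frac4n\boldsymbol 1+\sum_{i\geq0}\Bigl(\frac w{2T}\Bigr)^i\boldsymbol e_j
\]
satisfies $\phi^j_j\geq1$, $\sum_v\phi^j_v\leq6$ and $w\phi^j\leq2T\phi^j$. In particular it is admissible. For $e=ua$, write $\phi^j(e)=\phi^j_u+\phi^j_a$. For a permutation $\sigma$, write $\xvec^\sigma=(d_{\sigma_1}-d,\ldots,d_{\sigma_n}-d)$.

\begin{thm}\label{series}
Let $e=ua\in H$. There is $\varXi_e\in\calA$ with real coefficients such that the following hold for $\pi^z_e=r_ur_a/r+z\varXi_e$, where $r_u,r_a,r$ are taken at the empty state.
\begin{itemize}\itemsep=0pt
\item[(a)] If $|z|\leq1/\lambda$, then $\norm{\pi_e^z-\lambda}\leq3\theta\lambda$ and $\norm{\pi_e^z}_{(j)}\leq3\theta\lambda\,\phi^j(e)$ for all $j$.
\item[(b)] Let $G\sim\mathcal G_{\dvec^\sigma}$ and $F\subseteq H\setminus\{e\}$. If the conditioning event has positive probability, then
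\[
 \bigl|\E[\xi_e\mid\xi_{e'}=\iota\text{ for all }e'\in F]-\pi^1_e(F,\xvec^\sigma)\bigr|\leq0.9^L.
\]
\end{itemize}
\end{thm}

\begin{proof}
Start from the array $p=\lambda$, $q=0$ in $\calA$ and apply the recursion $L$ times. The $i$-th iterate is needed only on states of size at most $2(L-i)$. Let $\varXi_e$ be the value of $\varXi_{ua}$ at the empty state in the last step.

For (a), compare this with the same iteration in which $x_j$ is replaced by $0$, using Lemma~\ref{contract} with $\phi=\phi^j$. If $T\geq2L$, use case (a) at every step. Otherwise use case (b) for the first $L-1$ steps and case (a) for the last. In either event, \eqref{Xi} and \eqref{leading} give the required bounds.

For (b), evaluate the iteration at $(F,\xvec^\sigma)$. Use case (a) of Lemmas~\ref{rough} and~\ref{contract} if $T\geq2L$, and case (b) otherwise. Compare the $i$-th iterate with the array obtained from it by inserting the true values at all proper arguments. We claim that these arrays are $(\beta,0.9^i\boldsymbol 1)$-close up to size $2(L-i)$. For $i=0$ this follows from Lemma~\ref{rough}. Constant vectors are admissible, so Lemmas~\ref{fixed} and~\ref{contract} give the induction step. At $i=L$ the error is at most $2\beta\cdot0.9^L\leq0.9^L$.
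\end{proof}

\section{Copies of a given graph}\label{s:copies}

We now allow any $\lambda$. The algebras and the vectors $\phi^j$ depend only on $H$ and $T$, so they remain defined. Order the edges of $H$ so that $h(e)$ is nondecreasing, and let $F_{<e}$ be the set of edges of $F$ that precede $e$. Put $\kappa=D/d$ and $\epsilon=\kappa\delta/T=\delta/(\theta^2d)$. By \eqref{assume}, we may assume that $120\varDelta\epsilon\leq1$.

\begin{lemma}\label{tail}
For $e\in H$, let $g_e\in\calA$ satisfy $\norm{g_e}\leq\kappa$ and $\norm{g_e}_{(j)}\leq\kappa\phi^j(e)$ for all $j$. Then there is a function $\varPsi$ on the subsets of $H$ such that
\begin{equation}\label{Psi}
 e^{\varPsi(F)}=\E\exp\Bigl(\,\sum_{e\in F}g_e(F_{<e},\xvec^{\X})\Bigr)
\end{equation}
and, for every $s\geq1$,
\[
 \sum_{|F|>s}|\hat\varPsi(F)|\leq\bigl(3\kappa T^{-s}+(120\epsilon)^{s+1}\bigr)\,n\mu_{s+1}.
\]
If the $g_e$ have real coefficients, then $\varPsi$ is real. If they depend analytically on a parameter, then so does $\varPsi$.
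\end{lemma}

\begin{proof}
We may set $y_{e'}=0$ in $g_e$ for all $e'\geq e$, as this increases no norm. Write $g_e=g_e^0+g_e^1$, where $g_e^0\in\calB_T$ is the value at $\xvec=\boldsymbol0$. Let $W=\min\{T,1/(120\epsilon)\}$, with $W=T$ if $\epsilon=0$. Then $W\geq\varDelta$.

Substituting $\xvec^\sigma$ turns $g^1_e$ into a $\calB_W$-valued function of $\sigma$. Decompose it by assigning each monomial to the set $V$ of indices of its variables. For a monomial of degree $i\geq1$ we have $2^{|V|}\delta^i\leq(2\delta/T)T^i$. Also $\norm\cdot_W\leq\norm\cdot_T$. Hence $[g_e^1]\leq2\epsilon$, and the function $f=\sum_{e\in H}y_eg_e^1$ satisfies
\[
 \alpha(f)\leq\max_j\sum_{e\in H}\frac W{h(e)}\,2\epsilon\,\phi^j(e)
 \leq2\epsilon W\max_j\sum_v\phi^j_v\leq12\epsilon W\leq\frac1{10}.
\]
Since $[\exp(g_e^1)-1]\leq\exp(2\epsilon)-1\leq3\epsilon$, Theorem~\ref{gibbs} allows us to define
\[
 \psi_e=\log\,\langle\exp(g_e^1)\rangle_f,\qquad\text{with}\quad\norm{\psi_e}_W\leq4\epsilon.
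\]
For $F\subseteq H_{<e}$, adding $e$ to $F$ multiplies the right side of \eqref{Psi} by $\exp(g_e^0(F)+\psi_e(F))$. So \eqref{Psi} holds for
\[
 \varPsi(F)=\sum_{e\in F}(g_e^0+\psi_e)(F_{<e}).
\]
The last two assertions of the lemma are clear from this construction.

For $F\subseteq H_{<e}$ we have $\hat\varPsi(F\cup\{e\})=\hat g_e^0(F)+\hat\psi_e(F)$, and every $e'\in F$ has $h(e')\leq h(e)$. The definition of the norms now gives
\[
 \sum_{|F|>s}|\hat\varPsi(F)|\leq\bigl(\kappa T^{-s}+4\epsilon W^{-s}\bigr)\sum_{e\in H}h(e)^s .
\]
Finally, $\sum_eh(e)^s\leq n\mu_{s+1}$, $W^{-s}\leq T^{-s}+(120\epsilon)^s$ and $4\epsilon\leq2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\lambda\leq\frac12$, apply Theorem~\ref{series} with $\iota=1$ and put $P_e=\pi_e^1$. If $\lambda>\frac12$, apply it to the complementary degree sequence with $\iota=0$, and let $P_e$ be $1-\pi_e^1$ with $\xvec$ replaced by $-\xvec$. In both cases
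\[
 \norm{P_e/\lambda-1}\leq3\theta\kappa,\qquad\norm{P_e/\lambda}_{(j)}\leq3\theta\kappa\,\phi^j(e).
\]
The map $u\mapsto\log(1+u)$ is $2$-Lipschitz on the ball $\norm u\leq\frac12$. Hence Lemma~\ref{tail} applies to $g_e=\log(P_e/\lambda)$.

By Theorem~\ref{series}(b), $P_e(F_{<e},\xvec^\sigma)$ is within $0.9^L$ of the probability that $G\sim\mathcal G_{\dvec^\sigma}$ contains $e$, given that it contains $F_{<e}$. Both numbers are therefore at least $\lambda/2\geq1/n$. By induction along the edges, every $\Prob(\dvec^\sigma,F)$ is positive. Multiplying the conditional probabilities and using \eqref{average}, we find that
\[
 \log t(F)=|F|\log\lambda+\varPsi(F)+R(F),\qquad|R(F)|\leq n^3\,0.9^L\qquad(F\subseteq H).
\]
Thus $K=\sum_{|F|>s}\gamma(F)=\sum_{|F|>s}(\hat\varPsi(F)+\hat R(F))$. Since $s\leq(\log n)^2$ and $L\geq(\log n)^4$,
\begin{equation}\label{negligible}
 \biggl|\sum_{|F|>s}\hat R(F)\biggr|=\biggl|R(H)-\sum_{|F|\leq s}\hat R(F)\biggr|
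 \leq4n^{2s+3}\,0.9^L\leq n^{-s}.
\end{equation}
Together with Lemma~\ref{tail}, this gives $|K|\leq\calE_s$ with $C=121\theta^{-2}$. If $Cc\leq\frac12$, then \eqref{assume} gives $\calE_s\leq n(1+D)2^{-s-1}\leq n^22^{-s}$.
\end{proof}

\begin{remark}\label{r:compute}
A graph $F$ with at most $s$ edges has at most $n^{2s}$ locations. For each location, the iteration of Theorem~\ref{series}, run with real numbers, uses $n^{O(L)}$ arithmetic operations. By \eqref{negligible}, the resulting approximations to $t(F)$ may replace the exact values in Theorem~\ref{main}. So the formula can be evaluated from $\dvec$ and $H$ with quasi-polynomially many operations.
\end{remark}

\begin{remark}\label{r:sharp}
Let $4\mid n$ and $d=n/2$, with half of the degrees equal to $d+\delta$ and half equal to $d-\delta$. Let $H$ be a star with $\varDelta\to\infty$, $\varDelta=o(n^{1/2})$ and $\varDelta\delta/d\to x$. Then
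\[
 t(K_{1,k})=\frac{(d+\delta)_k+(d-\delta)_k}{2(n-1)_k}.
\]
Extend this to complex $k$ using the gamma function. At $k=z\varDelta$, the quantity $\lambda^{-k}t(K_{1,k})$ tends to $\cosh(xz)$ uniformly for bounded $z$. Now $\sum_{F\subseteq H,\,|F|=i}\gamma(F)$ is $\binom\varDelta i$ times the $i$-th difference of $\log t(K_{1,k})$ at $k=0$. For fixed $i\geq2$ it therefore tends to the coefficient of $z^i$ in $\log\cosh(xz)$. These coefficients are unbounded if $x>\pi/2$.
\end{remark}

\section{Subgraphs with at most three edges}\label{s:small}

Let $P_k$ denote the path with $k$ edges, and let $+$ denote disjoint union. Define
\[
 \zeta_k=\frac{\delta^k}{d^k}+\frac1{dD^{k-2}},\qquad A=\frac{\rho_2}n,\qquad B=\frac\nu{n^2}.
\]
We will use the elementary bounds
\begin{equation}\label{zeta}
 (\nu+1)/n\leq\zeta_2,\qquad\zeta_2^2=O(\zeta_3),\qquad\zeta_2\zeta_3=O(\zeta_4),\qquad\zeta_5\leq\zeta_4 .
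\end{equation}
In this section, $\approx$ means equality up to $O(\zeta_4d/D)$. Note that $\zeta_4d/D\leq(\delta^4+D)/D^4$.

\begin{lemma}\label{small}
We have $\gamma(K_2)=\log\lambda$, $\gamma(P_2)=\log(1+a)$, $\gamma(2K_2)=\log(1+b)$, and
\begin{gather*}
 \gamma(K_{1,3})\approx\rho_3+3(\nu+1)A-(\nu+2)B,\qquad\gamma(P_3)\approx\tfrac13\gamma(K_3)\approx2A-B,\\
 n\gamma(P_2+K_2)\approx-2\rho_3-(2\nu+10)A+4B,\qquad n^2\gamma(3K_2)\approx16\rho_3+48A+(4\nu-16)B.
\end{gather*}
\end{lemma}

\begin{proof}
Relabel the vertices of $G$ uniformly at random. Put $Z_e=\xi_e/\lambda-1$ and $\tau(F)=\E\prod_{e\in F}Z_e$. Then $\sum_eZ_e=0$, $\tau(K_2)=0$ and $Z_e^2=\nu+(\nu-1)Z_e$. Moreover,
\begin{equation}\label{taugamma}
 \sum_{F'\subseteq F}\tau(F')=\lambda^{-|F|}t(F)=\prod_{F'\subseteq F,\ |F'|\geq2}e^{\gamma(F')}.
\end{equation}
It follows that $\tau(F)$ is the sum of $\prod_{F'}(e^{\gamma(F')}-1)$ over all families of distinct subsets $F'$, of size at least $2$, whose union is $F$. If $2\leq|F|\leq5$, then Theorem~\ref{main}, applied to $F$ with $s=|F|-1$ and $5c$ in place of $c$, gives $\gamma(F)=O(\zeta_{|F|})$. By \eqref{zeta}, we conclude that:
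\begin{itemize}\itemsep=0pt
\item[(i)] $\tau(F)=O(\zeta_3)$ if $|F|=3$, and $\tau(F)=O(\zeta_4)$ if $|F|=5$;
\item[(ii)] if $|F|=4$, then $\tau(F)=\sum\tau(F')\tau(F'')+O(\zeta_4)$, where the sum is over the three partitions of $F$ into two pairs.
\end{itemize}

At a vertex of degree $d_i$, the sum of the incident $Z_e$ is $(d_i-d)/\lambda$. Expressing elementary symmetric functions of these $Z_e$ by power sums gives $\tau(P_2)=a$ and
\begin{equation}\label{star}
 \tau(K_{1,3})=\frac{(n-1)^2\rho_3-3(\nu-1)(n-1)\rho_2+2\nu(\nu-1)}{(n-2)(n-3)}\approx\rho_3+(\nu-1)(2B-3A).
\end{equation}
Next, multiply $\sum_eZ_e=0$ by $\prod_{e\in F}Z_e$ for $F=K_2,P_2,2K_2$, and take expectations:
\begin{align}
 0&=\nu+2(n-2)a+\tbinom{n-2}2\tau(2K_2),\notag\\
 0&=2(\nu-1)a+\tau(K_3)+(n-3)\bigl(\tau(K_{1,3})+2\tau(P_3)\bigr)+\tbinom{n-3}2\tau(P_2+K_2),\label{id2}\\
 0&=2(\nu-1)\tau(2K_2)+4\tau(P_3)+4(n-4)\tau(P_2+K_2)+\tbinom{n-4}2\tau(3K_2).\label{id3}
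\end{align}
The first identity gives $\tau(2K_2)=b$, which proves the exact assertions of the lemma. We have $a=\rho_2-\nu/n+O(\zeta_2/n)$ and $nb=2\nu/n-4\rho_2+O(\zeta_2/n)$. Hence, with errors $O(\zeta_4)$,
\begin{equation}\label{products}
 a^2=\nu(B-2A),\qquad nab=\nu(6A-2B),\qquad n^2b^2=\nu(4B-16A).
\end{equation}
By (i), \eqref{id2} and \eqref{id3}, both $n\tau(P_2+K_2)$ and $n^2\tau(3K_2)$ are $O(\zeta_3)$.

To find $\tau(P_3)$ and $\tau(K_3)$, we use \eqref{switch}. It shows that $\xi_{12}\xi_{34}\bar\xi_{23}\bar\xi_{14}-\xi_{23}\xi_{14}\bar\xi_{12}\bar\xi_{34}$ is orthogonal to every function of the other pairs. This variable is $\lambda^3$ times
\[
 \nu(S-S')+(\nu-1)(\varPi-\varPi')+S\varPi'-S'\varPi,
\]
where $S,\varPi$ are the sum and product of $Z_{12},Z_{34}$, and $S',\varPi'$ are those of $Z_{23},Z_{14}$. Multiplying by $Z_{15}Z_{26}$ and by $Z_{15}Z_{25}$, and using (i), we obtain
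\begin{align*}
 \nu\bigl(\tau(P_3)+\tau(3K_2)-2\tau(P_2+K_2)\bigr)&=(\nu-1)\bigl(\tau(2P_2)-\tau(P_3+K_2)\bigr)+O((\nu+1)\zeta_4),\\
 \nu\bigl(\tau(K_3)+\tau(P_2+K_2)-2\tau(P_3)\bigr)&=(\nu-1)\bigl(\tau(P_4)-\tau(K_3+K_2)\bigr)+O((\nu+1)\zeta_4).
\end{align*}
By (ii) and the bounds above, $\tau(2P_2)$ and $\tau(P_4)$ equal $a^2+O(\zeta_4)$, while each graph here with an isolated edge has $\tau=O(\zeta_4)$. Since $(\nu+1)/\nu\leq2d/D$, it follows that
\[
 \tau(P_3)\approx\tfrac13\tau(K_3)\approx(\nu-1)(B-2A).
\]
Substituting this and \eqref{star} into \eqref{id2} and \eqref{id3} gives
\[
 n\tau(P_2+K_2)\approx-2\rho_3+(\nu-1)(10A-4B),\qquad n^2\tau(3K_2)\approx16\rho_3+(\nu-1)(16B-48A).
\]

Finally, let $|F|=3$, and let $e_1,e_2,e_3$ be the elementary symmetric functions of the values of $\tau$ on its three two-edge subgraphs. By \eqref{taugamma},
\[
 \gamma(F)=\log\frac{1+e_1+\tau(F)}{1+e_1+e_2+e_3}=(\tau(F)-e_2-e_3)(1+O(\zeta_2)).
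\]
Thus $\gamma\approx\tau-3a^2$ for $K_{1,3}$ and $K_3$, and $\gamma\approx\tau-a^2$ for $P_3$. Also $n\gamma\approx n\tau-2nab$ for $P_2+K_2$, and $n^2\gamma\approx n^2\tau-3n^2b^2$ for $3K_2$. The lemma now follows from \eqref{products}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
Apply Theorem~\ref{main} with $s=3$. The subgraphs with one or two edges contribute $m\log\lambda+\varLambda_2$. The graph $H$ contains $k_3$ copies of $K_{1,3}$. The number of copies of $P_3$ plus three times the number of triangles is $\ell$. The numbers of copies of $P_2+K_2$ and $3K_2$ are $mk_2+O(n\mu_3)$ and $m^3/6+O(n^2\mu_3)$. Each of $k_3$, $\ell$, $mk_2/n$ and $m^3/n^2$ is $O(n\mu_3)$, and $\mu_3\leq\mu_4$. The approximate values in Lemma~\ref{small} are $O(\zeta_3)$, and $\zeta_3/n=O(\zeta_4)$. Therefore the subgraphs with three edges contribute $\varLambda_3$, within the stated error.
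\end{proof}

\section{Comparison with the pairing model}\label{s:pairing}

For $F\subseteq H$ with degrees $f_1,\ldots,f_n$, define
\[
 t_0(F)=\frac{\E\prod_{j=1}^n(d_{X_j})_{f_j}}{2^{|F|}(M)_{|F|}},
\]
and define $\gamma_0$ from $t_0$ as $\gamma$ was defined from $t$.

\begin{lemma}\label{ratio}
We have $\sum_{F\subseteq H,\,|F|>2}(\gamma(F)-\gamma_0(F))=O(\lambda\calE_2)$.
\end{lemma}

\begin{proof}
Take $\iota=1$ and the empty state, and let $\pi_e^0=r_ur_a/r$ for $e=ua$. Then $t_0(F)=\E\prod_{e\in F}\pi^0_e(F_{<e},\xvec^{\X})$.

Suppose that $\lambda\leq\frac12$. By Theorem~\ref{series}(a), Lemma~\ref{tail} applies to $g_e=\log(\pi_e^z/\lambda)$ for all $|z|<1/\lambda$. The resulting sum $S(z)=\sum_{|F|>2}\hat\varPsi(F)$ is analytic in this disc and bounded there by $\calE_2$. Schwarz's lemma gives $|S(1)-S(0)|\leq2\lambda\calE_2$. Now $S(0)=\sum_{|F|>2}\gamma_0(F)$. By \eqref{negligible}, $S(1)$ differs from $\sum_{|F|>2}\gamma(F)$ by at most $n^{-2}\leq\lambda\calE_2$.

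Suppose that $\lambda>\frac12$. The series $\pi_e^0$ involves $x_j$ only if $j\in e$, and $\norm{\pi_e^0/\lambda-1}$ is at most an absolute constant times $T/d=\theta^2\kappa$. So Lemma~\ref{tail} applies to $\log(\pi_e^0/\lambda)$ and bounds $|\sum_{|F|>2}\gamma_0(F)|$ by $\calE_2$. Theorem~\ref{main} gives the same bound for $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{permanent}]
It remains to compare $\gamma$ and $\gamma_0$ on graphs with at most two edges. Put $z=1/M$ and
\[
 u_k=\sum_i\Bigl(\frac{d_i}{nd}\Bigr)^k,\qquad u'=\frac{\sum_i(d_i)_2\,d_i}{nd\sum_i(d_i)_2}.
\]
Since $\sum_i(d_i-d)=0$, we have $u_k=n^{1-k}(1+O(\zeta_2))$ for $k=2,3,4$, and $u'=n^{-1}(1+O(\zeta_2))$. Counting subgraphs of $G$ directly gives
\[
 t(K_2)=\frac{nd}{(n)_2},\qquad t(P_2)=\frac{\sum_i(d_i)_2}{(n)_3},\qquad t(2K_2)=\frac{(nd)^2(1+z-4u_2)}{(n)_4}.
\]
We evaluate $t_0$ by inclusion--exclusion over coincidences among the vertices, which gives
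\[
 \frac{t_0(K_2)}{t(K_2)}=1-u_2,\qquad
 \frac{t_0(P_2)}{t(P_2)}=\frac{1-u_2-2u'+O(n^{-2})}{1-z},
\]
\[
 \frac{t_0(2K_2)}{t(2K_2)}=\frac{1-6u_2+3u_2^2+8u_3-6u_4}{(1-z)(1+z-4u_2)}.
\]
Taking logarithms, $\gamma-\gamma_0$ equals $(1+O(\zeta_2))/n$ on both $K_2$ and $P_2$. On $2K_2$ it equals
\[
 6u_2^2-8u_3+O\bigl(n^{-2}d^{-1}\bigr)=-(2+O(\zeta_2))/n^2.
\]
Since $m+k_2=n\mu_2/2$ and $\binom m2-k_2=n^2\mu_1^2/8+O(n\mu_2)$, Lemma~\ref{ratio} yields
\[
 \log\frac{t(H)}{t_0(H)}=\frac{\mu_2}2-\frac{\mu_1^2}4+O(\mu_2\zeta_2+\lambda\calE_2).
\]
As $\zeta_2\leq\delta^3/d^2+2/d$, the error is $O(\mu_3\delta^3/d^2+\mu_3/D)$. Multiplying $t(H)$ by $n!/|\Aut(H)|$ completes the proof.
\end{proof}

\end{document}
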